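# Which weighted Hurwitz numbers satisfy a Harer–Zagier recursion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri and Do proved that one-part weighted Hurwitz numbers satisfy a Harer–Zagier type recursion when the content weight $G$ is rational and $Q=\sum q_kz^k$ is a polynomial. We extend this to algebraic $Q$. We then determine exactly when a recursion exists, both for D-finite $G$ with arbitrary $Q$ and for polynomial $Q$ with arbitrary $G$. The only further cases are two families built from Hirzebruch's $\chi_y$ series. We also disprove the Chaudhuri–Do conjecture that every rational spectral curve gives such a recursion.

## 1. Introduction

Let $G\in1+u\mathbb C[[u]]$ and $Q=\sum_{k\ge1}q_kz^k$ be formal series. Define numbers $N_{g,n}$ by
$$\sum_\lambda s_\lambda(\mathbf p)\,s_\lambda(\mathbf q/\hbar)\prod_{\Box\in\lambda}G(c(\Box)\hbar)=\exp\sum_{g,n,\mathbf d}N_{g,n}(d_1,\dots,d_n)\frac{\hbar^{2g-2+n}}{n!}p_{d_1}\cdots p_{d_n},$$
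and put $n_g(d)=d\,N_{g,1}(d)$. A *1-point recursion* is a nontrivial finite relation
$$\sum_{i,j}p_{ij}(d)\,n_{g-i}(d-j)=0,\qquad p_{ij}\in\mathbb C[d],$$
valid for all $g\ge 0$ and all large $d$. As in the proof of [CD, Lemma 4.1], we take $n_g=0$ for $g<0$. A series is *D-finite* if it satisfies a nonzero linear differential equation with polynomial coefficients.

### Previous results

Harer and Zagier [HZ] found the recursion for $(G,Q)=(1+u,z^2)$. For the case $((1+u)^2,z)$, see Do–Norbury [DN] and Chekhov [Ch]. The most general result I know is that of Chaudhuri and Do [CD, Theorem 1.2]:

> If $G$ is rational and $Q$ is a polynomial, a 1-point recursion exists.

They proved non-existence for the single pair $(e^u,z)$. They also conjectured that topological recursion on any rational spectral curve yields a 1-point recursion [CD, Conjecture 6.2].

Bychkov, Dunin-Barkowski, Kazarian and Shadrin later gave closed formulas in each fixed genus for all $(G,Q)$ [BDKS1], and proved topological recursion for large families [BDKS2]. These results do not decide whether one linear recursion holds across all genera.

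### New results

For $\alpha\ne\beta$ put
$$T_{\alpha,\beta}(t)=t\,\frac{\alpha e^{\alpha t}-\beta e^{\beta t}}{e^{\alpha t}-e^{\beta t}}.$$
This is the characteristic series of the two-parameter $\chi_y$ genus. For example, $T_{0,-1}=t/(e^t-1)$.

We assume $G\neq1$ and $Q\ne0$ throughout, since otherwise $n_g(d)=q_d\delta_{g,0}$.

**Theorem A.** A 1-point recursion exists in each of the following cases:

- **(a)** $G$ is rational and $Q$ is algebraic;
- **(b)** $G=1+\gamma u$ and $1+\gamma Q(z)=T_{\alpha,\beta}(z)$;
- **(c)** $Q=q_1z$ and $G=T_{\alpha,\beta}$.

**Theorem B.** Suppose a 1-point recursion exists. Then $G$ satisfies an algebraic differential equation, converges, and extends meromorphically to $\mathbb C$. If moreover $G$ is D-finite, or $Q$ is a polynomial, then one of (a), (b), (c) holds.

Thus either hypothesis of Chaudhuri and Do can be dropped entirely, and we obtain a necessary and sufficient condition. The classification remains open only when $G$ is not D-finite and $Q$ is not a polynomial.

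**Theorem C.** The Chaudhuri–Do conjecture is false. The 1-point invariants of the curve $x=(z^2-1)/2$, $y=z-z^3/3$, expanded in $x$ at $z=1$, satisfy no 1-point recursion.

**Example.** Take $G=1+u$, and let $q_k$ be the indicator function of a set $A$ of positive integers. Then $n_g(d)$ counts one-face dessins whose black degrees lie in $A$ [CD, §2.1]. A recursion exists if and only if $A$ is eventually periodic. Indeed, (b) would force $q_4=-q_2^2/5\ne0$, and by Fatou's theorem an algebraic series with coefficients in $\{0,1\}$ is rational.

## 2. Basic formulas

Put
$$n(d)=\sum_gn_g(d)\hbar^{2g-1},\qquad F_g(x)=\sum_dn_g(d)x^d.$$
A 1-point recursion is equivalent to a relation
$$\sum_{j=0}^JP_j(d,\hbar)\,n(d-j)=0,\qquad P_j\in\mathbb C[d,\hbar],\quad P_0\ne0,\tag{R}$$
and to D-finiteness of $\sum_g\hbar^{2g}F_g$ over $\mathbb C(\hbar)$ [CD, Lemma 4.1]. It has three consequences.

- **(R1)** For large $d$, $n(d)$ is a $\mathbb C(\hbar)$-linear combination of earlier terms.
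- **(R2)** Each $F_g$ is D-finite. To see this, expand the annihilating operator in $\hbar$ and use induction on $g$.
- **(R3)** If $G$ is a polynomial, then $\hbar n(d)\in\mathbb C[\hbar]$. After removing any common factor in $\mathbb C[\hbar]$ from the $P_j$, (R) specialises to a nontrivial recursion at every $\hbar\ne0$.

The substitutions $Q(z)\to Q(\lambda z)$ and $(G(u),Q)\to(G(\lambda u),Q/\lambda)$ only rescale $x$ and $\hbar$. We use them freely.

Let $S=\sum q_kz^k/k$, $H=e^{S/\hbar}=\sum h_iz^i$ and $\rho_i=\prod_{c=1}^iG(c\hbar)$. A bar denotes the substitution $\hbar\to-\hbar$. The hook expansion [CD, Lemmas 3.2 and 3.3] reads
$$n(d)=\sum_{i+j=d-1}A_{ij}\,\rho_i\bar\rho_j,\qquad A_{ij}=\sum_{k=0}^jh_{i+j+1-k}\bar h_k.\tag{1}$$
Here $A_{d-1,0}=h_d$, $A_{0,d-1}=-\bar h_d$, and
$$\sum_{i,j} A_{ij}z^iw^j=\frac{H(z)/H(w)-1}{z-w}.\tag{2}$$
Exchanging the sums in (1) gives
$$n(d)=\sum_{a+b=d}h_a\bar h_b\sum_{i=0}^{a-1}\ \prod_{c=i-d+1}^{i}G(c\hbar).\tag{3}$$

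Define $z(x)$ and $u(x)$ by $u=Q(z)$ and $z=xG(u)$. Write $\theta=x\,d/dx$, also denoted by a dot, and put
$$\psi=\log G,\qquad p=\psi'(u),\qquad \zeta=\dot z/z=1+p\dot u,\qquad \eta=zQ'(z)=\dot u/\zeta.$$
The next lemma is a special case of the formulas in [BDKS1].

**Lemma 1.** We have $F_0=u$ and
$$24F_1=\theta^2\big(p^2\dot\eta+\dot p\big)+\theta\big(\dot p\dot\eta/\dot u-(1+\zeta)p\big).\tag{4}$$

*Proof.* Choose a formal series $\Phi$ with
$$\Phi(y+\tfrac\hbar2)-\Phi(y-\tfrac\hbar2)=\hbar\prod_{c=1}^dG\big(y+(c-\tfrac{d+1}2)\hbar\big).$$
Then
$$\Phi'=G^d+\tfrac{\hbar^2}{24}\big((d^3-d)\psi''G^d-(G^d)''\big)+O(\hbar^4).$$
Since $\sum_{a+b=d}h_a\bar h_b=0$, telescoping in (3) gives $\hbar n(d)=\sum h_a\bar h_b\,\Phi(\hbar(a-b)/2)$. Also
$$\frac{H(ze^{\lambda\hbar/2})}{H(ze^{-\lambda\hbar/2})}=e^{\lambda Q}\Big(1+\tfrac{\hbar^2\lambda^3}{24}(z\partial_z)^2Q+O(\hbar^4)\Big).$$
Hence
$$\hbar n(d)=[z^d]\Big(\Phi(Q)+\tfrac{\hbar^2}{24}\Phi'''(Q)\,(z\partial_z)^2Q\Big)+O(\hbar^4).$$
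Now use $d[z^d]\Phi(Q)=[z^d]\Phi'(Q)\eta$ and the Lagrange formula $[z^d]\,fG(Q)^d=[x^d]\,f\zeta$. We obtain $n_0(d)=[x^d]u$ and
$$24n_1(d)=[x^d]\big((d^2p^2+d\psi''(u))\dot\eta-dp\zeta+(d^2-1)\dot p\big),$$
which is (4). ∎

We need two rearrangements. With $w=1/\zeta$, the first bracket in (4) is
$$p^2\dot\eta+\dot p=w\dot p-\dot wp=w(2-w)\dot p+w^2p^2\ddot u.\tag{5}$$
Alternatively, regard $\eta$ as a function of $u$ and substitute $p=1/\eta-1/\dot u$. This gives
$$24F_1=\theta B,\qquad B=(1-\theta^2)\frac1{\dot u}+\eta_{uu}+\dot u\,\frac{\eta_u^2-2\eta\eta_{uu}-1}{\eta^2}.\tag{6}$$

## 3. Proof of Theorem A

**(a)** The field $E=\mathbb C(\hbar,z,w,Q(z),Q(w))$ is finite over $\mathbb C(\hbar,z,w)$. Since $H'/H=Q/(\hbar z)$, all derivatives of (2) lie in $E+E\,H(z)/H(w)$. So (2) is D-finite over $\mathbb C(\hbar)$. The series $\sum\rho_i\bar\rho_jz^iw^j$ is also D-finite, being a product of two hypergeometric series. Hadamard products and the substitution $z=w=x$ preserve D-finiteness [Li]. Now apply (1).

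**(b)** Rescale so that $G=1+u$, and first let $Q$ be arbitrary. Put $f=ze^{S}$, so that $zf'/f=1+Q$.

Set $\hbar=1/N$, where $N$ is a positive integer. The product in (3) is $\hbar^d(N+i)_d$, in falling factorial notation. Telescoping gives
$$n(d)=\frac{\hbar^d}{d+1}\sum_{a+b=d}h_a\bar h_b\,(N+a)_{d+1}=\frac{\hbar^d}{d+1}\operatorname*{Res}_{z=0}f^{-N}\,\partial_z^{d+1}f^N\,dz.$$
With $a_0=1$ and $a_d=(d+1)\hbar n(d)$, we obtain a formula of Brézin–Hikami type:
$$I_N(s):=\operatorname*{Res}_{z=0}\Big(\frac{f(z+s/N)}{f(z)}\Big)^Ndz=\sum_{d\ge0}a_d\big|_{\hbar=1/N}\,\frac{s^{d+1}}{(d+1)!}.\tag{7}$$

In case (b), $f=(e^{\alpha z}-e^{\beta z})/(\alpha-\beta)$. Substitute $w=e^{(\alpha-\beta)z}$ and evaluate by the residues at $0$ and $\infty$:
$$I_N(s)=\operatorname*{Res}_{w=1}\Big(\frac{e^{\alpha s/N}w-e^{\beta s/N}}{w-1}\Big)^N\frac{dw}{(\alpha-\beta)w}=\frac{e^{\alpha s}-e^{\beta s}}{\alpha-\beta}.$$
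This holds for every $N$, and $a_d$ is polynomial in $\hbar$. Therefore
$$(d+1)\,n_g(d)=\delta_{g,0}\,\frac{\alpha^{d+1}-\beta^{d+1}}{\alpha-\beta},$$
which satisfies a three-term recursion.

**(c)** Take $Q=z$, first with arbitrary $G$, and put $\xi(u)=G(u)/u$. Here $A_{ij}=(-1)^j/(d\,\hbar^d\,i!\,j!)$, so
$$\chi_d:=d\hbar\,n(d)=\sum_{i+j=d-1}\pi_i\bar\pi_j,\qquad\pi_i=\prod_{c=1}^i\xi(c\hbar).\tag{8}$$
For $G=T_{\alpha,\beta}$, put $w_l=e^{(\alpha-\beta)l\hbar}$ for $0\le l<d$. Then
$$\chi_d=\sum_i\prod_{l\ne i}\frac{\alpha w_i-\beta w_l}{w_i-w_l}.$$
The residue theorem for $\prod_l\frac{\alpha w-\beta w_l}{w-w_l}\frac{dw}w$ gives $\chi_d=(\alpha^d-\beta^d)/(\alpha-\beta)$. This again satisfies a three-term recursion. ∎

The last calculation is the classical rigidity of the $\chi_y$ genus (Atiyah–Hirzebruch, Krichever), applied to $\mathbb{CP}^{d-1}$.

## 4. Tools from differential Galois theory

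Sections 4–7 prove Theorem B. We assume (R) throughout.

Let $\Bbbk=\overline{\mathbb C(x)}$. Finitely many D-finite series lie in a common Picard–Vessiot ring $R$ over $\Bbbk$. We use the following standard facts [PS, Chapter 1]. The ring $R$ is a domain with no nontrivial differential ideals, and the constants of its fraction field are $\mathbb C$. The Galois group $\Gamma$ is a connected linear algebraic group with fixed field $\Bbbk$, and $R\cong\Bbbk\otimes\mathbb C[\Gamma]$.

**(P1) Taylor embeddings.** For a prime $\mathfrak p\subset R$, let $\Omega=\overline{\operatorname{Frac}(R/\mathfrak p)}$. The map
$$y\mapsto\sum_n(\theta^ny\bmod\mathfrak p)\,t^n/n!$$
embeds $R$ in $\Omega[[t]]$, since its kernel is a differential ideal. It takes $\theta$ to $d/dt$. It extends to algebraic extensions of $\operatorname{Frac}R$, with values in Puiseux series. Every non-unit of $R$ vanishes at $t=0$ under some such embedding.

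**(P2) One-parameter subgroups.** The group $\Gamma$ is generated by copies of $\mathbb G_a$ and $\mathbb G_m$. So each element of $\operatorname{Frac}R\setminus\Bbbk$ is moved by one of them. Such a subgroup acts through a $\Bbbk$-algebra map $\sigma:R\to R[\tau^{\pm1}]$ commuting with $\theta$.

For $\mathbb G_m$, say that $y$ has *weight* $n$ if $\sigma y=\tau^ny$. The coefficient of $\tau^n$ in any $\sigma y$ has weight $n$. A nonzero $y$ of nonzero weight is not in $\Bbbk$, so
$$\theta y\ne0\quad\text{and}\quad1+e\,\theta y/y\ne0\quad\text{for all }e\in\mathbb Z.\tag{9}$$

**(P3) Units.** If $y\in R$ is a unit, then $\sigma y$ is a unit. Hence $\sigma y=\tau^ny$, with $n=0$ for $\mathbb G_a$. It follows that $\theta y/y\in\Bbbk$. This is the Harris–Sibuya theorem [HS], with the Galois-theoretic approach of Singer [Si].

**(P4) Algebraic units.** Let $y$ be algebraic over $\operatorname{Frac}R$. Suppose that every extension of every Taylor embedding sends $y$ into $\Omega[[t]]^\times$. Then $\theta y/y\in\Bbbk$.

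To prove this, let $\mathfrak p$ have height one. It is not $\theta$-stable, so a uniformiser at $\mathfrak p$ has order one in $t$. Thus the extension generated by $y$ is unramified at $\mathfrak p$, and $y$ is a unit above $\mathfrak p$. By purity of the branch locus, $y$ is a unit on a connected finite étale cover of $\Gamma_\Bbbk$. Such a cover is an isogeny [BS], and units on a connected algebraic group are scalar multiples of characters [Ro]. So a power of $y$ is a unit of $R$, and (P3) applies.

## 5. Rational $G$

Suppose that $G$ is rational and $Q$ is transcendental. We prove (b).

Choose $R$ containing $u$ and $F_1$, using (R2). The series $u$ is transcendental over $\mathbb C(x)$, since otherwise $z=xG(u)$ and $u=Q(z)$ would be algebraically dependent. Write
$$G=c\prod_{i=1}^s(u-b_i)^{e_i},\qquad m=\sum_i e_i,\qquad\Pi(u)=\prod_i(u-b_i),$$
with distinct $b_i$ and nonzero $e_i$. Put $W=\Pi(u)\zeta\in R$.

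### Step 1: $W$ is a unit, and $u-b_i$ is a unit unless $e_i=\pm1$

Take any Taylor embedding. The image of $F_1$ has no pole.

Suppose $u-b_i\sim Ct^\mu$ with $\mu\ge1$, and put $e=e_i$. Then
$$p\sim e/(Ct^\mu),\qquad w\sim t/(e\mu),\qquad \dot\eta/\dot u\to1/e.$$
By (5), the two brackets in (4) have leading terms
$$-(1+1/\mu)C^{-1}t^{-\mu}\qquad\text{and}\qquad-(1+e^2)\mu C^{-1}t^{-\mu-1}.$$
So the coefficient of $t^{-\mu-2}$ in $24F_1$ is $(\mu+1)(e^2\mu-1)/C$. It must vanish. Hence $\mu=1$, $e=\pm1$ and $W(0)\ne0$.

If $u(0)$ is not one of the $b_i$, then $p$ is regular. Suppose $\zeta$ vanishes to order $k\ge1$. Then $p(0)\dot u(0)=-1$. The term $-p\,\theta^3w$ in (4) has a pole of order $k+3$, and all other terms have smaller pole order. This is impossible, so again $W(0)\ne0$. The claim follows from (P1).

### Step 2: $s=1$

Suppose $s\ge2$. Choose $\sigma$ moving $u$, and write $U=\sigma u=\sum U_j\tau^j$. After inverting $\tau$ if necessary in the $\mathbb G_m$ case, $U$ has top degree $K>0$. By (P3),
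$$1+\psi'(U)\,\theta U=\frac{W\tau^n}{\Pi(U)}.\tag{10}$$
The left side has the finite value $1+m\,\theta U_K/U_K$ at $\tau=\infty$. So $n\le sK$.

*Case $n<sK$.* That value is zero. So $m\neq0$, and by (9) the subgroup is $\mathbb G_a$, whence $n=0$. Put $b=\sum e_ib_i/m$, so that $\psi'(U)=m/(U-b)+O(U^{-3})$. Since $s\geq2$, (10) gives
$$U-b+m\,\theta U=O(\tau^{-K}).$$
The left side is a polynomial in $\tau$, so it vanishes. At $\tau=0$ this makes $u-b$ a constant multiple of $x^{-1/m}$, a contradiction.

*Case $n=sK$.* The subgroup is $\mathbb G_m$. The order of $\Pi(U)$ at $\tau=0$ is at most $K$, so the right side of (10) vanishes there.

If $U$ has a pole or takes a value $b_i$ at $\tau=0$, the left side has value $1+e\,\theta y/y$, with $e\in\mathbb Z$ and $y$ of nonzero weight. This contradicts (9).

Otherwise $U=U_0+U_l\tau^l+\cdots$ with $U_l\neq0$ and $1\le l\le K$, and the right side is $O(\tau^{sK})$. The coefficients of $\tau^0$ and $\tau^l$ give
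$$\psi'(U_0)\,\theta U_0=-1,\qquad\theta\big(\psi'(U_0)U_l\big)=0.$$
But $\psi'(U_0)U_l$ is then nonzero of weight $l$, again contradicting (9).

After rescaling we therefore have $G=(1+u)^m$ with $m\neq0$. Put $v=1+u$. Then $W=v+m\theta v$ is a unit, and $v$ is a unit if $|m|\ge2$.

### Step 3: $m<0$ is impossible

Let $M=-m>0$ and let $N$ be a positive integer. The product $\rho_i$ has a pole at $\hbar=-1/N$ exactly when $i\ge N$. Let $\tilde n_l(N)$ be the value of $n(N+l)/\rho_N$ at that point, and put
$$\lambda_l(N)=h_{N+l}\big|_{\hbar=-1/N}=[z^{N+l}]e^{-NS}.$$
By (1), $\tilde n_l=0$ for $l\le0$. For $l\ge1$, $\tilde n_l$ is a $\mathbb C(N)$-linear combination of $\lambda_1,\dots,\lambda_l$. The coefficient of $\lambda_l$ is
$$\sum_{j=0}^{l-1}\Big(\frac{(-N)^{l-1-j}}{(l-1-j)!}\Big)^M\prod_{c=1}^j(1+c/N)^{-M}.$$
It is nonzero, since the term $j=0$ dominates as $N\to\infty$.

Fix $l\ge1$ with $P_0(N+l,-1/N)\not\equiv0$. Divide (R) at $d=N+l$ by $\rho_N$ and set $\hbar=-1/N$. We obtain a relation $\sum_{j=1}^lc_j(N)\lambda_j(N)=0$ for all large $N$, with polynomials $c_j$ and $c_l\ne0$.

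Put $\varphi=ze^S$, $y=1/z$ and $\partial=\varphi\,d/d\varphi$. Lagrange inversion gives $N[\varphi^N]y^j=-j\lambda_j(N)$. After applying a polynomial in $\partial$ to kill the finitely many remaining coefficients, we get
$$\sum_{j=1}^lC_j(\partial)\,y^j=0,\qquad C_j\in\mathbb C[\partial],\quad C_l\ne0.\tag{11}$$
Since $y=v^M/x$ and $\partial=W^{-1}\theta$, this is an identity in $R$. Choose $\sigma$ moving $u$, with $\sigma W=\tau^nW$. Note that $\theta y=-W/x$ when $M=1$.

*Case $n\ne0$.* Then $y=y_0+Y$, with $y_0\in\mathbb C$ and $Y$ of weight $Mn$. For $M\geq2$ this holds because $v$ is a unit. For $M=1$ it holds because $\theta y$ has weight $n$.

Rewrite (11) in terms of $Y$. The term $\partial^iY^j$ has weight $n(Mj-i)$. So some weight component of (11) contains exactly one term with $j=l$. Since $Y=\varphi^{-1}+O(1)$, that component has a nonzero coefficient of $\varphi^{-l}$. This is a contradiction.

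*Case $n=0$.* Then $M=1$ and $\sigma y=y+c(\tau)$, where $c$ is nonconstant with complex coefficients. Apply $\sigma$ to (11) and take the coefficient of $c^{l-1}$. It shows that $C_l(\partial)y$ is constant, so $y$ is a Laurent polynomial in $\varphi$. Then both $z=1/y$ and $v=-y/\partial y$ lie in $\mathbb C(\varphi)$. So $Q$ is algebraic, a contradiction.

### Step 4: $m>0$ forces (b)

At $\hbar=1$ we have $\bar\rho_j=0$ for $j\geq1$, so $n(d)=(d!)^mh_d$. By (R3), $f=ze^S$ is D-finite in $z$.

Let $R'$ be a Picard–Vessiot ring for $f$ over $\overline{\mathbb C(z)}$, and let primes denote $d/dz$. We have $v=zf'/f$ and $x=z/v^m$. Since $v$ is transcendental over $\mathbb C(z)$, $f$ is not a unit of $R'$. Differentiating a one-parameter subgroup that moves $v$ gives a derivation $\delta$ over $\overline{\mathbb C(z)}$. It commutes with $d/dz$ and satisfies $\delta v\ne0$. Put $g=\delta x/x'\ne0$.

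In $R$, the element $dz/dx=v^{m-1}W$ is a unit. By (P3), $x''/x'^2$ is therefore algebraic over $\mathbb C(x)$. The derivation $\delta-g\,d/dz$ kills $x$, so it kills this element too. Its value on $x''/x'^2$ is $g''/x'$. Hence $g=az+b$ with $a,b\in\mathbb C$.

From $x=z/v^m$ we get $\delta v=gv'-gv/(mz)$. Also $\delta v=z(\delta f/f)'$. Together these give
$$\Big(\frac{gv}z-\frac{\delta f}f\Big)'=\Big(g'-\big(1-\tfrac1m\big)\frac gz\Big)\frac{f'}f.$$
Take a Taylor embedding, for $d/dz$, in which $f$ vanishes. The left side has no residue, while $f'/f$ has a simple pole. The factor in front of $f'/f$ lies in $\mathbb C(z)$, so it is either zero or a unit. It must therefore be zero. Hence $a=0$, $b\neq0$, $m=1$, and
$$\delta f=bf'+cf\qquad\text{for some }c\in\mathbb C.$$

The elements $\delta^jf=(b\,d/dz+c)^jf$ lie in a finite-dimensional solution space. So $f=\sum_\lambda f_\lambda(z)e^{\lambda z}$, a finite sum with polynomials $f_\lambda$. The derivation $\delta$ multiplies each summand by a constant. Comparing with $\delta f=bf'+cf$ shows that every $f_\lambda$ is constant.

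By (7), each $I_N$ is now a linear combination of exponentials with constant coefficients. By (R3), it satisfies a linear differential equation over $\mathbb C(s)$ of order at most some $L$ independent of $N$. So it involves at most $L$ exponentials.

The Hankel matrix $(a_{i+j})$ therefore has rank at most $L$ at every $\hbar=1/N$. Its entries are polynomial in $\hbar$, so the same holds at $\hbar=0$. By Kronecker's criterion,
$$\sum_d a_d\big|_{\hbar=0}\,x^d=\frac{d}{dx}\big(x(1+u)\big)=\frac{dz}{dx}$$
is rational in $x$.

Thus the transcendental meromorphic function $X=1/x=f'/f$ satisfies $X'\in\mathbb C(X)$. Malmquist's theorem [La, Chapter 10] says that such an equation is a Riccati equation. Since $X\sim1/z$, it reads $X'=-X^2+c_1X+c_0$, that is, $f''=c_1f'+c_0f$.

Finally, $f(0)=0$, $f'(0)=1$, and $Q$ is transcendental. So $f=(e^{\alpha z}-e^{\beta z})/(\alpha-\beta)$ with $\alpha\ne\beta$. This is (b). ∎

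## 6. Constraints on arbitrary $G$

Let $r$ be the order of $Q$ at $0$. Then $h_{rk}=\hbar^{-k}\big((q_r/r)^k/k!+O(\hbar)\big)$. So the rational function $E_d=h_d/\bar h_d$ satisfies
$$E_{rk}(0)=(-1)^k.\tag{12}$$

**Proposition 2.** The series $G$ satisfies an algebraic differential equation, converges, and extends meromorphically to $\mathbb C$.

*Proof.* By (5), equation (4) is linear in $\theta^3p$, with coefficient $w(2-w)\ne0$. Together with (R2), this shows that the differential field generated by $u$, $F_1$ and $p$ has finite transcendence degree. It contains every $\psi^{(j)}(u)$ with $j\geq1$. So $G$ is differentially algebraic. By Maillet's theorem [Ma], its $j$-th coefficient is at most $(Aj^A)^j$ in absolute value, for some $A$.

For large $d=rk$, (R1) and (1) give
$$h_d\,\rho_{d-2}\,G((d-1)\hbar)-\bar h_d\,\bar\rho_{d-2}\,G(-(d-1)\hbar)\in\mathbb C(\hbar)\big[G(c\hbar):|c|\le d-2\big].$$
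Put $\hbar=u/(d-1)$ and use two consecutive values of $k$. By (12), the resulting linear system for $G(u)$ and $G(-u)$ is nonsingular. Hence
$$G(u)=\frac{V_1(u,G(c_1u),\dots,G(c_\ell u))}{V_2(u,G(c_1u),\dots,G(c_\ell u))},\qquad 0<|c_i|\le c<1,\tag{13}$$
where $V_1,V_2$ are polynomials and the denominator is a nonzero series. Once $G$ converges, iterating (13) continues it meromorphically to $\mathbb C$.

To prove convergence, let $e$ be the order of the denominator at $u=0$. Write $G=P+u^eg$, where $P$ is the Taylor polynomial of degree $e$. Then $g(0)=0$, and (13) becomes
$$u^{2e}g(u)=\Xi\big(u,g(c_1u),\dots,g(c_\ell u)\big),$$
with $\Xi$ analytic at the origin. Choose $\varepsilon$ so that the series $\Xi$ converges absolutely on the closed polydisc of radius $\varepsilon$, with absolute sum $C$. Define
$$s_n=\max\Big\{s\le c\varepsilon:\ \sum_{j\le n}|g_j|s^j\le\varepsilon\Big\}.$$
This sequence is nonincreasing. After enlarging $A$, Maillet's bound applies to $g$ and gives $s_n\ge\text{const}\cdot n^{-A}$. It suffices to show that $s_n\not\to0$.

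Suppose $s_n\to0$. Fix $c<c'<1$ and put $s=s_{n+2e}/c$. Majorising $\Xi$ gives $|g_j|\le Cs^{-j-2e}$ for $j\le n$. For a suitable $J=O(\log(1/s))$ and large $n$,
$$\sum_{j\le n}|g_j|(c's)^j\le\sum_{j\ge1}(AJ^As)^j+\frac{Cs^{-2e}c'^J}{1-c'}\le\varepsilon.$$
So $s_{n+2e}\le(c/c')s_n$ for large $n$. This contradicts the polynomial lower bound. ∎

**Lemma 3.** There are no constants $\kappa,\nu>0$ and sequence $\hbar_n\to\infty$ such that, for every integer $c\ge1$,
$$\log|G(c\hbar_n)|=(\nu+o(1))|c\hbar_n|^\kappa,\qquad\log|G(-c\hbar_n)|\le(\nu+o(1))|c\hbar_n|^\kappa.$$

*Proof.* Suppose they exist. Call a quantity *negligible* if it is $O(e^{-\epsilon|\hbar_n|^\kappa})$ for some $\epsilon>0$.

Fix a large $d=rk$. Since $c^\kappa$ is strictly increasing, $\rho_i\bar\rho_j/\rho_{d-1}$ is negligible for $i+j\le d-1$, except possibly when $(i,j)$ is $(d-1,0)$ or $(0,d-1)$. By (R1) and (1),
$$D_d:=\bar\rho_{d-1}/\rho_{d-1}=E_d\cdot(1+\text{negligible}).$$
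This holds along $\hbar_n$, and also along each positive integer multiple of that sequence.

With $d'=d+r$ we have the identity
$$\prod_{1\le c<d'}D_d(c\hbar)=\prod_{1\le c<d}D_{d'}(c\hbar).$$
So the rational function $\prod_{c<d'}E_d(c\hbar)\big/\prod_{c<d}E_{d'}(c\hbar)$ differs negligibly from $1$. It therefore equals $1$. But by (12), its value at $0$ is $(-1)^{k(d'-1)-(k+1)(d-1)}=-1$. ∎

**Proof of Theorem B for D-finite $G$.** By Proposition 2, $G$ is meromorphic on $\mathbb C$. Being D-finite, it has finitely many poles.

Suppose $G$ is not rational. By asymptotic integration of its linear equation at infinity, it has finite positive order $\kappa$, mean type $\nu>0$, and completely regular growth. This is the theorem of Petrenko and Steinmetz; see [St] and [HITW, §4.1]. It uses only the equation near infinity, so finite singular points play no role.

Thus $\log|G(u)|\le(\nu+o(1))|u|^\kappa$ in all directions. On a ray where the indicator is maximal, equality holds outside a set of radii of density zero. Choose $\hbar_n\to\infty$ on that ray with $c|\hbar_n|$ outside this set for $1\le c\le n$. This contradicts Lemma 3.

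So $G$ is rational, and Section 5 gives (a) or (b). ∎

## 7. Polynomial $Q$

Suppose that $Q$ is a polynomial and $G$ is not rational. We prove (c).

Put $y=z^{1/r}$. By Proposition 2, $x=X(y)$, where
$$X(y)=y^r/G(Q(y^r))$$
is transcendental and meromorphic on $\mathbb C$. Let $R$ again contain $u$ and $F_1$. Then $y$ is integral over $R$.

### Step 1: $\ddot y/\dot y$ is algebraic over $\mathbb C(x)$

Take an extended Taylor embedding. Put $z_0=z(0)$, and let $\nu$ be the local degree of $Q$ at $z_0$. Write $U=u-Q(z_0)\sim Ct^\mu$.

If $z_0=0$, then $\nu=r$ and $\eta\sim rU$. Otherwise $\eta\sim C'U^{1-1/\nu}$. In both cases the first and third terms of $B$ in (6) sum to
$$\frac{-(\mu-1)+\mu(1-\nu^{-2})}{C}\,t^{-\mu-1}+\cdots=\frac{1-\mu/\nu^2}{C}\,t^{-\mu-1}+\cdots,$$
where the dots denote higher powers of $t$. Since $\theta B$ has no pole, neither has $B$. There are three cases.

- If $z_0=0$, then $\eta_{uu}=O(U^{-1+1/r})$ cannot cancel this term. So $\mu=r^2$.
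- If $z_0\ne0$ and $\nu=1$, then $\eta_{uu}$ is regular. So $\mu=1$.
- If $z_0\ne0$ and $\nu\ge2$, then $\eta_{uu}$ has exact order $-\mu-\mu/\nu$. If $\mu>\nu$, its pole is uncancelled. If $\mu<\nu$, the displayed pole is uncancelled. So $\mu=\nu$.

In each case $\mu$ equals the local degree of $y\mapsto Q(y^r)$ at $y(0)$. Hence $y\in\Omega[[t]]$ and $\dot y(0)\ne0$. Now apply (P4) to $\dot y$.

### Step 2: $X$ is elliptic or a rational function of an exponential

By Step 1, $y(x)$ continues analytically along all paths avoiding some finite set $\Sigma$. A subgroup of finite index in the monodromy group acts on $y$ by affine maps. These maps preserve $X$, because $X(y(x))=x$.

The period group $\Lambda$ of $X$ has finite index among the affine symmetries of $X$. Indeed, if $\Lambda\ne0$, their multipliers preserve the discrete group $\Lambda$. If $\Lambda=0$, the symmetries commute and fix a common point, and the local expansion of $X$ there shows that they form a finite group.

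Every local inverse of $X$ is a continuation of $y(x)$. To see this, join the two points in the $y$-plane by a path avoiding the poles, the critical points and $X^{-1}(\Sigma)$.

So a generic fibre of $X$ is a finite union of cosets of $\Lambda$. By Picard's theorem, $\Lambda\ne0$. Moreover, either $X$ is elliptic, or $\Lambda=(2\pi i/\lambda)\mathbb Z$ and $X$ is rational in $e^{\lambda y}$.

### Step 3: $\deg Q=1$

Suppose $D=r\deg Q\ge2$. Replace $y$ by $y+\tau$ in (6), obtaining a rational function $B(\tau)$. Let $L\ne0$ be a differential operator annihilating $F_1$. By analytic continuation, $L\theta B(\tau)=0$ for $\tau\in\Lambda$, and hence for all $\tau$.

Any pole of $B(\tau)$ lies at $\tau=\text{const}-y(x)$, and $L\theta$ would increase its order. So $B(\tau)$ is a polynomial.

As $\tau\to\infty$, the last two terms of (6) are $O(\tau^{-D-1})$. Thus
$$B(\tau)=C(1-\theta^2)\,\frac{\tau^{1-D}+\big((1-D)y+C'\big)\tau^{-D}}{\dot y}+O(\tau^{-D-1}),\qquad C\ne0.$$
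Hence $B(\tau)=0$, and $1-\theta^2$ kills both $1/\dot y$ and $y/\dot y$. Both lie in the span of $x$ and $1/x$, so $y\in\mathbb C(x)$. This contradicts the transcendence of $X$.

### Step 4: $G=T_{\alpha,\beta}$

We may now take $Q=z$. Then $\xi=G(u)/u=1/X$ has period group $\Lambda$, and every $\chi_d$ in (8) is $\Lambda$-periodic in $\hbar$.

In the recursion for $\chi_d$, replace $\hbar$ by $\hbar+k\omega$ with $0\ne\omega\in\Lambda$, and take the leading coefficient in $k$. This gives a recursion independent of $\hbar$. So the $\chi_d$ span a finite-dimensional space over $\mathbb C$. In particular, they are all holomorphic on one punctured disc about $0$.

We claim that every pole $b\ne0$ of $\xi$ is a period. Let $N$ be a large prime. For $|c|\le N+2$ with $N\nmid c$, the point $cb/N$ is neither a zero nor a pole of $\xi$. So $\pi_N$ has a pole at $\hbar=b/N$, whereas no $\chi_d$ does.

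Divide $\chi_{N+1}$, $\chi_{N+2}$ and $\chi_{N+3}$ by $\pi_N$, and evaluate at $\hbar=b/N$. The first gives $\bar\pi_N/\pi_N=-1$. The other two then give
$$\Psi_b^+\Psi_0^-\equiv\Psi_0^+\Psi_b^-\pmod{t^3},\qquad\text{where }\ \Psi_b^\pm=\sum_{i\geq0}t^i\prod_{c=1}^i\xi\big(\pm(b+c\hbar)\big).$$
The points $b/N$ accumulate at $0$, so this congruence holds identically in $\hbar$.

Put $\Delta(\hbar)=\xi(b+\hbar)-\xi(\hbar)$ and $\xi_-(\hbar)=\xi(\hbar)-\xi(-\hbar)$. The coefficients of $t$ and $t^2$ give
$$\Delta(-b-\hbar)=-\Delta(\hbar),\qquad\Delta(2\hbar)=\Delta(\hbar)\Big(1-\frac{\xi_-(2\hbar)}{\xi_-(\hbar)}\Big).\tag{14}$$

Suppose $\Delta\ne0$. The last factor is even and equals $1/2$ at $0$, so $\Delta$ has a simple pole at $0$. Also $\Delta(-\hbar)/\Delta(\hbar)$ is invariant under $\hbar\to2\hbar$, so it is the constant $-1$. By the first identity in (14), $\Delta$ then has period $b$. Hence
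$$\xi(kb+\hbar)=\xi(\hbar)+k\Delta(\hbar)\qquad(k\in\mathbb Z).$$
So $\xi$ has infinitely many distinct residues, contradicting Step 2. Thus $\Delta=0$, which proves the claim.

Modulo $\Lambda$, the function $\xi$ therefore has one pole, which is simple with residue $1$. So it is not elliptic. It is a rational function of $w=e^{\lambda u}$ whose only possible poles are $w=1,0,\infty$.

A pole at $0$ or $\infty$ would contradict Lemma 3, with $\kappa=1$ and $\hbar_n=\pm n/\lambda$ directed towards the pole of larger order. Hence $\xi=(\alpha w-\beta)/(w-1)$, and the residue condition gives $\alpha-\beta=\lambda$. This is (c), and the proof of Theorem B is complete. ∎

## 8. Proof of Theorem C

The curve has a single simple ramification point, at $z=0$, and $dy\neq0$ there. The function $x$ is a local coordinate at $z=1$. So the conjecture applies to it.

We use three known results.

**1. The correlators** [EO, DOSS]. This is the Kontsevich curve with $t_2=1$ and all other times zero, up to a translation of $x$. Up to normalisation conventions, which do not affect the argument,
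$$\sum_{g\ge1}\hbar^{2g}\omega_{g,1}=\sum_{k\ge0}c_k\frac{(2k+1)!!\,dz}{z^{2k+2}},\qquad c_k=\sum_g\hbar^{2g}\frac{\langle\tau_k\tau_2^{3g-2-k}\rangle_g}{(3g-2-k)!}.$$

**2. The Witten–Kontsevich theorem** [Ko]. Let $\mathcal F$ be the generating function of $\psi$-class intersection numbers, with genus weight $\hbar^{2g}$. Put $R_0=1$, $R_{k+1}=\partial_{t_0}\partial_{t_k}\mathcal F$ and $U=R_1$. Let primes denote $\partial_{t_0}$. The $R_k$ are the Gelfand–Dickey polynomials in $U$. They are determined by $\mathcal R=\sum_k(2k-1)!!\,R_k\lambda^{-k}$ and
$$(\lambda-2U)\mathcal R^2-\tfrac{\hbar^2}4\big(2\mathcal R\mathcal R''-\mathcal R'^2\big)=\lambda.\tag{15}$$

**3. Transcendence of Painlevé I** (Kolchin–Kovacic, Nishioka [Ni]). If $Y''=6Y^2+T$ in any differential extension of $\mathbb C(T)$, then $Y$ and $Y'$ are algebraically independent over $\mathbb C(T)$.

Suppose a 1-point recursion exists. Each $\omega_{g,1}$ is rational in $z$, so the resulting differential equation also holds for the expansion at $z=\infty$. The genus zero term may be removed, since it is D-finite. Hence the $c_k$ satisfy a linear recursion over $\mathbb C(\hbar)$, and they span a finite-dimensional $\mathbb C(\hbar)$-space.

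Set $t_0=t$, $t_2=1$ and the other times to zero. For $k\geq1$, the string and dilaton equations give
$$R_{k+1}\big|_{t=0}=c_{k-1}+\big(\tfrac52\hbar\partial_\hbar-k-3\big)c_k.$$
So the series $R_k|_{t=0}$ also span a finite-dimensional space over $\mathbb C(\hbar)$. We show that they do not.

The string equation gives $U=t+R_2$, that is,
$$\hbar^2U''=-6U^2+12U-12t.\tag{16}$$
Put $T=1-2t$. Solving (16) order by order in $\hbar$ gives $1-U=T^{1/2}\phi(\hbar T^{-5/4})$ for a power series $\phi$. The series $Y=T^{1/2}\phi(T^{-5/4})$ satisfies $4Y_{TT}=6Y^2-6T$, a rescaled Painlevé I equation. So $\phi(\hbar)$ and $\phi'(\hbar)$ are algebraically independent over $\mathbb C(\hbar)$. The same then holds for
$$U|_{t=0}=1-\phi,\qquad U'|_{t=0}=\phi-\tfrac52\hbar\phi'.$$

Use (16) to write each $R_k$ as a polynomial in $U$ and $U'$ over $\mathbb C(\hbar)[t]$. Give $U$ weight $2$ and $U'$ weight $3$. Then $R_k$ has weighted degree at most $2k$. Its part of weight $2k$ is computed by replacing (16) with $\hbar^2U''=-6U^2$.

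Under this replacement, $\mathcal E=U^3+\hbar^2U'^2/4$ is constant, and direct substitution shows that the solution of (15) is
$$\mathcal R=(1+U/\lambda)\,(1+\mathcal E/\lambda^3)^{-1/2}.$$
So the top part of $R_{3j}$ is a nonzero multiple of $\mathcal E^j$.

The series $R_{3j}|_{t=0}$ are therefore polynomials of distinct weighted degrees in two algebraically independent elements. They are linearly independent over $\mathbb C(\hbar)$, a contradiction. ∎
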